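\documentclass[preprint,amsfonts,amsmath,amssymb,eqsecnum,aps]{revtex4}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\av}[1]{\langle #1\rangle_p}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\not\!\!{D}}

\begin{document}

\title{\textbf{The Range of Coupling Strengths in Gauge Theories\\ with Direct Product Symmetry Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For gauge theories with a compact direct product symmetry group, the coupling strengths that can be built from a prescribed set of intrinsic charges are determined. Weighting related matter fields, or equivalently mixing them through a Higgs field, can scale the coupling to any broken factor of the group by a number that may be fractional, greater than one, or negative. The lowest scale factor is found in closed form for every group and all representations. The highest is found in closed form in three broad ranges and is reduced to an eigenvalue problem in general. The same formulas extend the optimal inversion and amplification of spin by covariant quantum channels to all compact simple groups. In an $SU(3)\otimes U(2)$ example, color octets of integer charge reproduce the vertex factors of a quark doublet.
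\end{abstract}

\maketitle

\section{Introduction}

This paper determines which coupling strengths can be built from a given set of intrinsic charges. The question comes from LaChapelle \cite{LAC}, who multiplied the kinetic terms of functionally related matter fields by different constants and observed that the gauge vertices then carry weighted averages of the charges. His $SU(3)\otimes U(2)$ example turns two fields of integer charge into one with a fractional coupling, and in \cite{LAC2} the weights $2/3$ and $1/3$ are used to imitate quarks.\footnote{Fractional charges as averages of integer ones go back to Han and Nambu \cite{HAN}.} Those papers do not ask what the limits of the mechanism are. Two points make it possible to find them.

The first point is that weighting related fields amounts to compressing the generators to a subspace. This is what happens when fermions in different representations mix, as is familiar from exotic fermions \cite{LAN} and from the algebraic realization of chiral symmetry \cite{WEI}. It gives the mechanism a gauge invariant form, but it also shows that only couplings to broken generators can be changed. The second point is that a non-abelian coupling is described by either of two vectors in weight space, its lower and upper symbols. Each symbol obeys simple linear inequalities, and these inequalities turn out to be sharp.

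Compressions are unital completely positive maps, so the closest earlier results belong to quantum information theory. C\^{\i}rstoiu, Korzekwa and Jennings \cite{CKJ} found the range of factors by which an $SU(2)$-covariant channel can scale a spin. For $SU(N)$, Keyl and Werner \cite{KEY} treated symmetric tensors by a Casimir argument, and channels built on the smallest component of a tensor product are used in \cite{LI,HAY}. The Casimir argument settles our problem when the observed multiplet admits only one covariant coupling. A general multiplet admits several, such as the $F$ and $D$ couplings of an octet. The unwanted ones must cancel, and the Casimir operator does not detect them. To our knowledge the range has not been determined in that situation, and it is the main new content here.

\emph{For a single intrinsic representation of highest weight $\lambda$ and an observed multiplet of highest weight $\mu$, the scale factors fill an interval whose lower end is always $-\min_j(\lambda^*,\omega_j)/(\hat\mu,\omega_j)$.} Here $\lambda^*$ labels the conjugate representation, the $\omega_j$ are the fundamental weights that occur in $\mu$, and a hat adds to a weight the positive roots not orthogonal to it. The upper end is $\min_j(\lambda,\omega_j)/(\mu,\omega_j)$ when $\mu$ is large compared with $\lambda$, and $\min_j(\hat\lambda,\omega_j)/(\hat\mu,\omega_j)$ in the opposite case. ``Large'' is an explicit inequality and not a limit.

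Theorems 1 and 2 give these results for any direct product group and any collection of intrinsic representations. In particular, they solve the problem completely for fields in fundamental and conjugate fundamental representations, the class used in the example of \cite{LAC}. Section \ref{sec. example} applies them to $SU(3)\otimes U(2)$. It also shows that outside the stated ranges the upper end can be irrational.

\section{Attainable Coupling Strengths}

The problem has a kinematical and a dynamical form. Kinematically, one asks which matrices arise by compressing the generators of given irreducible representations (irreps). Dynamically, one asks which vertex factors a Lagrangian can produce. We treat the first question for a simple group, and then reduce the second to it for any product group.

\subsection{Kinematical bounds}\label{sec. bounds}

Let $G$ be compact, simple and simply connected. Let $\mathcal G$ be the real space of its hermitian generators, with an invariant inner product and orthonormal basis $T_a$. The Cartan subalgebra $\T$ is identified with its dual. We write $\alpha_j$ for the simple roots, $\omega_j$ for the fundamental weights, $\delta$ for half the sum of the positive roots, and $W$ for the Weyl group. A weight $\nu$ has Dynkin labels $\nu_j=(\nu,\alpha_j^\vee)$ and dominant Weyl conjugate $\dom(\nu)$.

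The irrep $\rho_\nu$ acts on $V_\nu$, of dimension $d_\nu$, with unit highest weight vector $v_\nu$. The dual irrep $-\rho_\nu^{\mathrm T}$ acts on $V_\nu^*$, has highest weight $\nu^*$, and has lowest weight vector $\bar v_\nu$. For dominant weights put
\begin{equation}\label{hat}
\hat\nu:=\nu+\sum_{(\beta,\nu)>0}\beta\;,\qquad
m(\lambda,\nu):=(\lambda,\nu)+\sum_{\beta>0}\min\{(\lambda,\beta),(\nu,\beta)\}\;,
\end{equation}
where $\beta$ runs over roots. Note that $m(\lambda,\nu)\le(\hat\lambda,\nu)$.

We use the following standard facts.
\begin{itemize}
\item[(F1)] The highest weight of any component of $V_\lambda\otimes V_\nu$ is $\lambda$ plus a weight of $V_\nu$. The same holds for any reductive algebra \cite{HUM}.
\item[(F2)] For each $w\in W$, the irrep with highest weight $\dom(\lambda+w\nu)$ occurs in $V_\lambda\otimes V_\nu$ \cite{PRV,KUM}.
\item[(F3)] The vector $v_\lambda\otimes\bar v_\nu$ generates $V_\lambda\otimes V_\nu^*$ \cite{PRV}. Hence $\lambda-\nu$ is a weight of every component. For $\lambda=\nu$, this says that the projectors onto the vectors $\rho_\nu(g)v_\nu$ span $\mathrm{End}\,V_\nu$.
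\item[(F4)] The quadratic Casimir is $C(\nu)=(\nu,\nu+2\delta)=(\nu,\hat\nu)$. For dominant weights, $C(\nu')\le C(\nu)$ if $\nu-\nu'$ is a sum of positive roots \cite{HUM}.
\item[(F5)] Suppose a set of roots contains the $\alpha_j$-reflection of each of its members $\beta$ with $(\beta,\alpha_j)<0$. Then its sum has non-negative product with $\alpha_j$, as one sees by pairing $\beta$ with its reflection. The product vanishes if the set is invariant under the reflection.
\end{itemize}

Fix a highest weight $\mu\neq0$ for the observed multiplet. Let $J:=\{j:\mu_j>0\}$, and let $\T_\mu$ be the span of the $\omega_j$ with $j\in J$. By (F5), $\hat\mu$ is dominant and lies in $\T_\mu$. For $b=\mu$ or $b=\hat\mu$, define
\begin{equation}
[a:b]:=\min_{j\in J}\frac{(a,\omega_j)}{(b,\omega_j)}\;.
\end{equation}

A \emph{mixing map} from $V_\lambda$ to $V_\mu$ has the form
\begin{equation}\label{mixing}
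\Phi(X)=\sum_kU_k^\dag XU_k\;,\qquad U_k:V_\mu\to V_\lambda\;,\qquad\sum_kU_k^\dag U_k=1\;.
\end{equation}
These are exactly the unital completely positive maps $\mathrm{End}\,V_\lambda\to\mathrm{End}\,V_\mu$ \cite{CHO}. Such a map is covariant if it commutes with conjugation by $G$. Let $\A_\lambda$ be the compact convex set of couplings $\Gamma=\Phi\circ\rho_\lambda$ with $\Phi$ covariant. It contains $0$, which comes from the normalized trace.

Given a probability distribution $p$ on finitely many $\lambda$, write $\av{f}:=\sum_\lambda p_\lambda f(\lambda)$ and $\A:=\sum_\lambda p_\lambda\A_\lambda$. The real numbers $s$ with $s\rho_\mu\in\A$ form an interval $[s^-,s^+]$ containing $0$. Our task is to find its ends.

Every element of $\A$ is an \emph{adjoint operator}, that is, an equivariant linear map $B$ from $\mathcal G$ to the hermitian operators on $V_\mu$. Define its \emph{lower symbol} $\xi_B$ by
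\begin{equation}
(\xi_B,x)=\langle v_\mu|B(x)|v_\mu\rangle\;.
\end{equation}
The line through $v_\mu$ is fixed by the maximal torus and by the $SU(2)$ subgroups of the roots $\alpha_j$ with $j\notin J$. These fix $\xi_B$ as well, so $\xi_B\in\T_\mu$. By (F3) and equivariance, $\xi_B$ determines $B$.

Conversely, for $j\in J$, embed $V_\mu$ in $V_{\omega_j}\otimes V_{\mu-\omega_j}$ by sending $v_\mu$ to the product of the highest weight vectors. The compression of $\rho_{\omega_j}\otimes1$ to $V_\mu$ has lower symbol $\omega_j$. So for every $\eta\in\T_\mu$ there is exactly one adjoint operator $B_\eta$ with lower symbol $\eta$, and $B_\mu=\rho_\mu$.\footnote{The count of adjoint operators is due to Okubo \cite{OKU}. For a basis built from tensor products, see \cite{LEF}.}

Adjoint operators carry the inner product $B\cdot B':=d_\mu^{-1}\sum_a\tr\,B(T_a)B'(T_a)$. Define the \emph{upper symbol} $\zeta_B\in\T_\mu$ by
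\begin{equation}
(\zeta_B,\eta)=B\cdot B_\eta\qquad\mbox{for all }\eta\in\T_\mu\;.
\end{equation}
It too determines $B$.

To compute the upper symbol of $\rho_\mu$, note that $\sum_aB_\eta(T_a)\rho_\mu(T_a)$ is a scalar, so it can be evaluated in the state $v_\mu$. Use root vectors with $E_\beta^\dag=E_{-\beta}$ and $[E_\beta,E_{-\beta}]=\beta$. The Cartan generators contribute $(\eta,\mu)$. Each positive root contributes
\begin{equation}
\langle v_\mu|B_\eta(E_\beta)\rho_\mu(E_{-\beta})|v_\mu\rangle
=\langle v_\mu|[B_\eta(E_\beta),\rho_\mu(E_{-\beta})]|v_\mu\rangle=(\eta,\beta)\;,
\end{equation}
and the negative roots contribute nothing. Roots orthogonal to $\mu$ are orthogonal to $\eta$. Therefore
\begin{equation}\label{symbols}
\xi_{s\rho_\mu}=s\mu\;,\qquad\zeta_{s\rho_\mu}=s\hat\mu\;.
\end{equation}
For $SU(2)$ this is the familiar shift of the spin by one between the two coherent state symbols \cite{LIE}.

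The formula $\varpi(X\otimes Y^{\mathrm T})=d_\mu^{-1}\tr\,\Phi(X)Y$ identifies completely positive maps $\Phi$ with positive functionals $\varpi$ on $\mathrm{End}(V_\lambda\otimes V_\mu^*)$ \cite{CHO}. Covariant mixing maps correspond exactly to invariant states, since unitality then follows from Schur's lemma. For $\Gamma=\Phi\circ\rho_\lambda$ we get
\begin{equation}
(\zeta_\Gamma,\eta)=\varpi(H_\eta)\;,\qquad
H_\eta:=\sum_a\rho_\lambda(T_a)\otimes B_\eta(T_a)^{\mathrm T}\;.
\end{equation}
The operator $H_\eta$ is invariant, so the normalized projector onto any of its eigenspaces is an invariant state. Hence
\begin{equation}\label{support}
\max_{\Gamma\in\A_\lambda}(\zeta_\Gamma,\eta)=h_\lambda(\eta):=\mbox{the largest eigenvalue of }H_\eta\;.
\end{equation}

To bound $H_\eta$, consider $K_\nu:=\sum_a\rho_\lambda(T_a)\otimes\rho_\nu(T_a)^{\mathrm T}$ on $V_\lambda\otimes V_\nu^*$. On a component $V_\tau$ it equals
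\begin{equation}\label{casimir}
\tfrac12\left[C(\lambda)+C(\nu)-C(\tau)\right]\;.
\end{equation}
By (F1)--(F4), $C(\tau)$ is largest at $\tau=\lambda+\nu^*$ and smallest at $\tau=\dom(\lambda-\nu)$, and both components occur. Moreover,
\begin{equation}
C(\dom(\lambda-\nu))=|\lambda-\nu|^2+\sum_{\beta>0}|(\lambda-\nu,\beta)|\;.
\end{equation}
Substitution in (\ref{casimir}) gives
\begin{equation}\label{spectrum}
-(\lambda^*,\nu)\le K_\nu\le m(\lambda,\nu)\;,
\end{equation}
and both ends are eigenvalues.

By the construction of $B_{\omega_j}$, the operator $H_{\omega_j}$ is the compression of $K_{\omega_j}\otimes1$ to the subspace
\begin{equation}\label{subspace}
V_\lambda\otimes V_\mu^*\subset V_\lambda\otimes V_{\omega_j}^*\otimes V_{\mu-\omega_j}^*\;.
\end{equation}
Also, $(\xi_\Gamma,\omega_j)$ is an expectation value of $\rho_\lambda(\omega_j)$, whose largest eigenvalue is $(\lambda,\omega_j)$. So for $\Gamma\in\A_\lambda$ and $j\in J$,
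\begin{equation}
-(\lambda^*,\omega_j)\le(\zeta_\Gamma,\omega_j)\le(\hat\lambda,\omega_j)\;,\qquad
(\xi_\Gamma,\omega_j)\le(\lambda,\omega_j)\;.
\end{equation}
Averaging over $p$ and using (\ref{symbols}), we conclude that \emph{the scale factors are confined by}
\begin{equation}\label{necessary}
s^-\ge-[\av{\lambda^*}:\hat\mu]\;,\qquad
s^+\le\min\left\{[\av{\lambda}:\mu]\,,\,[\av{\hat\lambda}:\hat\mu]\right\}\;.
\end{equation}

\subsection{Saturation of the bounds}\label{sec. saturation}

Define the level $\ell(\lambda):=\max_\beta(\lambda,\beta^\vee)$. It bounds every Dynkin label of every weight of $V_\lambda$. Write $\mu\gg\lambda$ if each \emph{non-zero} label of $\mu$ is at least $\ell(\lambda)$, and define $\lambda\gg\mu$ in the same way.

All three bounds in (\ref{necessary}) are handled by one separation argument. Let $\mathcal C$ be the cone of dominant vectors in $\T_\mu$. Given $\eta\in\T_\mu$, let $\eta^+$ be the nearest point of $\mathcal C$ and put $\eta^-:=\eta-\eta^+$. Then $(\eta^-,b)\le0$ for all $b\in\mathcal C$, and $(\eta^-,\eta^+)=0$.

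Let $I:=\{j:(\eta^+,\alpha_j)=0\}$. This set contains the complement of $J$. The two properties of $\eta^-$ force $(\eta^-,\omega_j)=0$ for $j\notin I$, so $\eta^-$ lies in the span of the $\alpha_j$ with $j\in I$. Let $\Delta_I$ be the set of roots in that span and $W_I$ its Weyl group. The average $a_I$ of a vector $a$ over $W_I$ is its projection orthogonal to $\Delta_I$. Therefore
\begin{equation}\label{average}
(a_I,\eta)=(a,\eta^+)\;.
\end{equation}
For dominant $a$, the points $a_I$ are the vertices of the dominant part of the weight polytope \cite{BES}, although we need only (\ref{average}).

Now suppose that compact convex sets $\mathcal K_\lambda\subset\T_\mu$ and vectors $a_\lambda$ satisfy
\begin{equation}\label{criterion}
\max_{k\in\mathcal K_\lambda}(k,\eta)\ge(a_\lambda,\eta^+)\qquad\mbox{for all }\eta\in\T_\mu\;.
\end{equation}
Let $b$ be $\mu$ or $\hat\mu$, and let $0\le t\le[\av{a}:b]$. Since $\eta^+$ is a non-negative combination of the $\omega_j$ with $j\in J$,
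\begin{equation}
(tb,\eta)\le(tb,\eta^+)\le(\av{a},\eta^+)\le\sum_\lambda p_\lambda\max_{k\in\mathcal K_\lambda}(k,\eta)\;.
\end{equation}
No hyperplane separates $tb$ from $\sum_\lambda p_\lambda\mathcal K_\lambda$, so $tb$ belongs to that set. It remains to verify (\ref{criterion}) in three situations.

\medskip
\noindent\textbf{Arbitrary $\lambda$ and $\mu$.} Let $v_\pi\in V_\lambda$ be a unit vector of weight $\pi\in W\lambda$. The expectation value of $H_\eta$ in $v_\pi\otimes\bar v_\mu$ is $(\pi,\eta)$.\footnote{The group average of this product state describes a coherent state measurement followed by a preparation, as in the universal NOT gate \cite{BUZ}.} A maximum is at least an average, so (\ref{average}) gives
\begin{equation}
h_\lambda(\eta)\ge\max_{\pi\in W\lambda}(\pi,\eta)\ge(\lambda,\eta^+)\;,\qquad
h_\lambda(-\eta)\ge\max_{\pi\in W\lambda^*}(\pi,\eta)\ge(\lambda^*,\eta^+)\;.
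\end{equation}
Thus (\ref{criterion}) holds for the set of upper symbols of $\A_\lambda$ with $a_\lambda=\lambda$, and for the negative of that set with $a_\lambda=\lambda^*$. By (\ref{symbols}),
\begin{equation}\label{first}
s^+\ge[\av{\lambda}:\hat\mu]\;,\qquad s^-\le-[\av{\lambda^*}:\hat\mu]\;.
\end{equation}

\medskip
\noindent\textbf{The case $\mu\gg\lambda$.} We construct a coupling in $\A_\lambda$ with lower symbol $\lambda_I$. The method is to lift a highest weight vector from a subalgebra, as in the reduction rules for tensor products \cite{ROT}.

Let $\mathcal L$ be the subalgebra spanned by $\T$ and the $E_\beta$ with $\beta\in\Delta_I$. For dominant $\nu$, let $V_\nu^I\subset V_\nu$ be the irreducible $\mathcal L$-module generated by $v_\nu$. It is annihilated by $E_{\alpha_j}$ for $j\notin I$, because these commute with the lowering operators $E_{-\alpha_i}$, $i\in I$.

By (F1), the $\mathcal L$-module $(V_\lambda^I)^*\otimes V_\mu^I$ is a sum of irreps with highest weights $\nu=\mu-\pi$, where $\pi$ is a weight of $V_\lambda^I$. For $j\in I$ we have $\nu_j\ge0$ automatically. For $j\notin I$ we have $j\in J$, so $\nu_j\ge\mu_j-\ell(\lambda)\ge0$. Every such $\nu$ is therefore dominant for $G$. Let $\mathcal E$ be the direct sum of the corresponding $V_\nu$, with multiplicities. There is an $\mathcal L$-equivariant isometry
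\begin{equation}
\phi:(V_\lambda^I)^*\otimes V_\mu^I\longrightarrow\bigoplus_\nu V_\nu^I\subset\mathcal E\;.
\end{equation}

Take an orthonormal basis $e_1,\ldots,e_d$ of $V_\lambda^I$ and put
\begin{equation}
u:=d^{-1/2}\sum_{c=1}^d e_c\otimes\phi(\bar e_c\otimes v_\mu)\in V_\lambda\otimes\mathcal E\;.
\end{equation}
Since $\sum_ce_c\otimes\bar e_c$ is $\mathcal L$-invariant, this unit vector has weight $\mu$ and is annihilated by $E_{\alpha_j}$ for $j\in I$. For $j\notin I$, the operator $E_{\alpha_j}$ annihilates both tensor factors. So $v_\mu\mapsto u$ extends to an isometric $G$-intertwiner $U:V_\mu\to V_\lambda\otimes\mathcal E$.

The map $\Phi(X)=U^\dag(X\otimes1)U$ is a covariant mixing map, and $\langle v_\mu|\Phi(X)|v_\mu\rangle=d^{-1}\sum_c\langle e_c|X|e_c\rangle$. The lower symbol of $\Phi\circ\rho_\lambda$ is thus the mean weight of $V_\lambda^I$. This mean is $W_I$-invariant and differs from $\lambda$ by an element of the span of $\Delta_I$, so it equals $\lambda_I$.

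By (\ref{average}), the set of lower symbols satisfies (\ref{criterion}) with $a_\lambda=\lambda$. If $\mu\gg\lambda$ for every $\lambda$ that occurs, then
\begin{equation}\label{second}
s^+\ge[\av{\lambda}:\mu]\;.
\end{equation}

\medskip
\noindent\textbf{The case $\lambda\gg\mu$.} We show that $h_\lambda(\eta)\ge(\hat\lambda,\eta^+)$.

Suppose first that $\lambda-w\mu$ is dominant for some $w\in W$. By (F2) it labels a component of $V_\lambda\otimes V_\mu^*$. Use the embedding (\ref{subspace}) and decompose the first two factors. By (F1), our component can have a non-zero projection on $V_\tau\otimes V_{\mu-\omega_j}^*$ only if
\begin{equation}
\tau=\lambda-\pi'\;,\qquad\pi'+\pi''=w\mu\;,
\end{equation}
with $\pi'$ a weight of $V_{\omega_j}$ and $\pi''$ a weight of $V_{\mu-\omega_j}$. Then $w^{-1}\pi'$ and $w^{-1}\pi''$ add up to the sum of the two highest weights, which forces $\pi'=w\omega_j$.

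Setting $\tau=\lambda-w\omega_j$ in (\ref{casimir}) gives $(\lambda+\delta,w\omega_j)+(\delta,\omega_j)$. By linearity, the expectation value of $H_\eta$ in this component is
\begin{equation}\label{extremal}
\left(w^{-1}(\lambda+\delta)+\delta\,,\,\eta\right)\;.
\end{equation}

We now choose $w$. Pick $\sigma\in W_I$ such that $\theta:=\sigma\eta^-$ has non-negative product with $\alpha_j$ for all $j\in I$. Since $\theta$ lies in the span of these $\alpha_j$, it is a non-negative combination of them.

Put $\pi:=\sigma^{-1}\lambda$. The element $\sigma$ carries the positive roots orthogonal to $\pi$ onto a positive system for the roots orthogonal to $\lambda$. Composing $\sigma$ with a suitable element of the stabilizer of $\lambda$, we obtain $w$ such that $w\pi=\lambda$ and $w\beta<0$ for every positive $\beta$ orthogonal to $\pi$.

For this $w$ the weight $\lambda-w\mu$ is dominant. Indeed, if $\lambda_j>0$, then $\lambda_j\ge\ell(\mu)\ge(w\mu)_j$. If $\lambda_j=0$, then $w^{-1}\alpha_j$ is orthogonal to $\pi$ and must be negative, so $(w\mu)_j\le0$.

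Furthermore, $w^{-1}\delta+\delta$ is the sum of the positive roots $\beta$ with $w\beta>0$. By the choice of $w$, these are the positive roots with $(\beta,\pi)>0$. Applying $\sigma$ to both vectors in (\ref{extremal}), we find
\begin{equation}
h_\lambda(\eta)\ge\Big(\lambda+\sum_{(\gamma,\lambda)>0,\;\sigma^{-1}\gamma>0}\gamma\;,\;\eta^++\theta\Big)
=(\lambda+\gamma_1+\gamma_2\,,\,\eta^++\theta)\;,
\end{equation}
where $\gamma_1$ collects the roots outside $\Delta_I$ and $\gamma_2$ those inside.

Elements of $W_I$ preserve the sign of any root outside $\Delta_I$. So $\gamma_1$ is the sum of all roots $\gamma\notin\Delta_I$ with $(\gamma,\lambda)>0$, while $\gamma_2$ is a sum of positive roots of $\Delta_I$. There are three contributions.
\begin{itemize}
\item Since $\eta^+$ is orthogonal to $\Delta_I$, we have $(\lambda+\gamma_1+\gamma_2,\eta^+)=(\hat\lambda,\eta^+)$.
\item By (F5), $(\lambda+\gamma_1,\alpha_j)\ge0$ for $j\in I$. Hence $(\lambda+\gamma_1,\theta)\ge0$.
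\item By the choice of $\sigma$, $(\gamma_2,\theta)\ge0$.
\end{itemize}
This proves (\ref{criterion}) for the set of upper symbols with $a_\lambda=\hat\lambda$. If $\lambda\gg\mu$ for every $\lambda$ that occurs, then
\begin{equation}\label{third}
s^+\ge[\av{\hat\lambda}:\hat\mu]\;.
\end{equation}

\medskip
Two simpler observations complete the analysis. If $J$ has one element, every adjoint operator is a multiple $s\rho_\mu$, and $sC(\mu)=\varpi(K_\mu)$. Its range is then given by (\ref{spectrum}). In general, (\ref{support}) shows that $s\rho_\mu\in\A$ exactly when $s(\hat\mu,\eta)\le\av{h_\lambda(\eta)}$ for all $\eta$. Since $h_\lambda\ge0$, only those $\eta$ with $(\hat\mu,\eta)>0$ matter when $s\ge0$. Together with (\ref{necessary}), (\ref{first}), (\ref{second}) and (\ref{third}), this proves the following.

\medskip
\noindent\textbf{Theorem 1}: \emph{For every compact simple group, every $\mu\ne0$ and every $p$,}
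\begin{equation}\label{lower end}
s^-=-[\av{\lambda^*}:\hat\mu]\;.
\end{equation}
\emph{The upper end is}
\begin{equation}\label{upper end}
s^+=\begin{cases}
\;[\av{\lambda}:\mu] & \mbox{\emph{if $\mu\gg\lambda$ whenever $p_\lambda>0$,}}\\
\;[\av{\hat\lambda}:\hat\mu] & \mbox{\emph{if $\lambda\gg\mu$ whenever $p_\lambda>0$,}}\\
\;\av{m(\lambda,\mu)}/C(\mu) & \mbox{\emph{if $\mu$ has only one non-zero label.}}
\end{cases}
\end{equation}
\emph{In all cases $s^+=\inf\{\av{h_\lambda(\eta)}:\eta\in\T_\mu,\;(\eta,\hat\mu)=1\}$, and}
\begin{equation}\label{sandwich}
[\av{\lambda}:\hat\mu]\le s^+\le\min\left\{[\av{\lambda}:\mu]\,,\,[\av{\hat\lambda}:\hat\mu]\right\}\;.
\end{equation}

\medskip
\noindent\textbf{Remark}: The trace adjoint of a covariant mixing map is a covariant quantum channel from $V_\mu$ to $V_\lambda$. So Theorem 1 gives the extreme factors by which such a channel can scale all Noether charges at once. For $SU(2)$ with non-zero spins $j_\lambda$ and $j_\mu$, the first two lines of (\ref{upper end}) exhaust all cases. They give $j_\lambda/j_\mu$ for $j_\mu\ge j_\lambda$ and $(j_\lambda+1)/(j_\mu+1)$ otherwise, while $s^-=-j_\lambda/(j_\mu+1)$. This is the result of \cite{CKJ}. For symmetric tensors of $SU(N)$ of ranks $n_\lambda\ge n_\mu$, the second line gives $(n_\lambda+N)/(n_\mu+N)$, in agreement with \cite{KEY}.

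\subsection{Dynamical coupling strengths}\label{sec. dynamics}

Now let $G$ be any compact connected group, with generators $\mathcal Z\oplus\mathcal G_1\oplus\cdots\oplus\mathcal G_n$, where $\mathcal Z$ is abelian and the $\mathcal G_i$ are simple. An irrep $\Lambda=(y,\lambda^1,\ldots,\lambda^n)$ is specified by its abelian charges $y$ and one highest weight for each simple factor. Fix a finite set $S$ of irreps. These are the intrinsic charges.

Take Dirac fields $\Psi_k$ in irreps $\Lambda_k\in S$, with repetitions allowed. Relate them by $\Psi_k=R_k\psi$, where the $R_k$ are arbitrary constant matrices and $\psi$ collects the independent components. The weighted Lagrangian density of \cite{LAC} is
\begin{equation}\label{weighted}
\mathcal L_m=i\sum_k\kappa_k\overline\Psi_k\D\Psi_k+\mbox{mass terms}\;,\qquad\kappa_k>0\;.
\end{equation}
Independence of the components of $\psi$ means that $N:=\sum_k\kappa_kR_k^\dag R_k$ is positive definite. After the substitution $\psi\to N^{-1/2}\psi$, the kinetic term is canonical and the gauge field of a generator $x$ couples through
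\begin{equation}\label{vertex}
\Gamma(x)=\sum_kU_k^\dag\rho_{\Lambda_k}(x)U_k\;,\qquad U_k:=\sqrt{\kappa_k}\,R_kN^{-1/2}\;,\qquad\sum_kU_k^\dag U_k=1\;.
\end{equation}
Equivalently, $\Gamma=U^\dag\rho\,U$, where $\rho=\oplus_k\rho_{\Lambda_k}$ and $U$ is the isometry with blocks $U_k$. Every isometry arises in this way.

If a generator $x$ preserves the relation among the fields, then $\rho(x)$ preserves the range of $U$, and so $\rho(x)U=U\Gamma(x)$. The eigenvalues of $\Gamma(x)$ are then intrinsic charges. \emph{Couplings can differ from charges only for generators that the relation breaks.} This is the tree-level form of the usual Ward identity argument. It corrects the assertion in \cite{LAC} that the original local symmetry is left intact.

The breaking can be spontaneous. Treat the $\Psi_k$ as independent, collect them into $\Psi$, and add a hermitian matrix scalar $\varphi$ that transforms by conjugation. Besides the Yang-Mills terms, take
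\begin{equation}\label{higgs}
\mathcal L=i\overline\Psi\D\Psi-\overline\Psi\varphi\Psi+\tfrac12\tr(D\varphi)^2-\tr\left[(\varphi-M_1)^2(\varphi-M_2)^2\right]
\end{equation}
with $0<M_1\ll M_2$. This is gauge invariant and power-counting renormalizable. It is free of anomalies because the fermions are vector-like.

One of the degenerate global minima of the potential is $\varphi=M_1UU^\dag+M_2(1-UU^\dag)$. There the light fermions are $\Psi=U\psi$, and their tree-level vertices are (\ref{vertex}). Conversely, in any gauge theory with canonically normalized fermions in irreps from $S$, a set of mass eigenstates of one chirality defines an isometry $U$. Its tree-level vertices again have the form (\ref{vertex}). So related fields and fermion mixing produce the same couplings.

Let $\psi$ take values in $V:=V_{\mu^1}\otimes\cdots\otimes V_{\mu^n}$. Call $(q,s_1,\ldots,s_n)$ \emph{attainable} if some choice of fields, weights and relations gives
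\begin{equation}\label{attainable}
\Gamma(z)=(q,z)\,1\quad(z\in\mathcal Z)\;,\qquad\Gamma(x)=s_i\,\rho_{\mu^i}(x)\quad(x\in\mathcal G_i)\;.
\end{equation}
If $\mu^i=0$, the requirement is $\Gamma|_{\mathcal G_i}=0$ and $s_i$ is omitted. No symmetry is assumed of the $R_k$.

Suppose (\ref{attainable}) holds. Group the terms of (\ref{vertex}) into completely positive maps $\Phi_\Lambda(X):=\sum_{\Lambda_k=\Lambda}U_k^\dag XU_k$. Average each one over the simply connected group generated by the $\mathcal G_i$. This makes the maps covariant, and it leaves $\Gamma$ unchanged because $\Gamma$ is equivariant. By Schur's lemma $\Phi_\Lambda(1)=p_\Lambda1$, where $p$ is a probability distribution on $S$. Hence $q=\av{y}$.

For $p_\Lambda>0$, restrict $\Phi_\Lambda/p_\Lambda$ to operators acting only on the $i$-th tensor factor. The images commute with all the other simple factors, so they act only on $V_{\mu^i}$. The restriction is therefore a covariant mixing map from $V_{\lambda^i}$ to $V_{\mu^i}$, and
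\begin{equation}\label{factor}
s_i\,\rho_{\mu^i}\in\sum_\Lambda p_\Lambda\A_{\lambda^i}\qquad\mbox{for each }i\;.
\end{equation}

Conversely, suppose $q=\av{y}$ and (\ref{factor}) hold for some $p$. For each $\Lambda$, form the tensor product over $i$ of the mixing maps that realize (\ref{factor}), using the normalized trace when $\mu^i=0$. Multiply it by $p_\Lambda$ and write it as a sum of terms $U_k^\dag XU_k$. At most $\dim V_\Lambda\cdot\dim V$ terms are needed \cite{CHO}. The resulting $U_k$ give (\ref{attainable}). We have proved the main result.

\medskip
\noindent\textbf{Theorem 2}: \emph{The coupling strengths $(q,s_1,\ldots,s_n)$ are attainable from the intrinsic charges $S$ if and only if there is a probability distribution $p$ on $S$ such that}
\begin{equation}\label{main}
q=\av{y}\qquad\mbox{\emph{and}}\qquad s_i^-(p)\le s_i\le s_i^+(p)\quad\mbox{\emph{for each }}i\;,
\end{equation}
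\emph{where $s_i^\pm(p)$ are given by Theorem 1 for the factor $\mathcal G_i$.}

\medskip
When each factor falls under one line of (\ref{upper end}) for all of $S$, the conditions (\ref{main}) are finitely many linear inequalities, and \emph{the attainable coupling strengths form a convex polytope}. Two broad classes are covered. The fundamental irrep of $SU(N)$ and its conjugate have level one and the singlet has level zero, so fields in these irreps are covered for every observed multiplet. An observed multiplet with at most one non-zero label per factor is covered for every $S$. The latter class includes all the fermion multiplets of the Standard Model.

\section{An Example}\label{sec. example}

Take $G=SU(3)\otimes U(2)$, with roots of squared length $2$. Denote irreps by $(\mathbf R_3,\mathbf R_2)_Y$. The electric charges $T_3+Y$ are then integers. Let $s_3$ and $s_2$ be the scale factors for $SU(3)$ and $SU(2)$.

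First let the observed multiplet be $(\mathbf 3,\mathbf 2)$. For the $SU(3)$ factor, $\hat\mu=4\omega_1$, and Theorem 1 gives the following ranges for a single intrinsic irrep:
\begin{equation}
\mathbf 3:\left[-\tfrac18,1\right]\;,\qquad
\overline{\mathbf 3}:\left[-\tfrac14,\tfrac12\right]\;,\qquad
\mathbf 6:\left[-\tfrac14,\tfrac54\right]\;,\qquad
\mathbf 8:\left[-\tfrac38,\tfrac98\right]\;.
\end{equation}
For the $SU(2)$ factor, intrinsic isospin $t>0$ gives $[-\frac23t,\frac23(t+1)]$.

The fields of \cite{LAC} correspond to $S=\{(\mathbf3,\mathbf2)_{1/2},(\mathbf3,\mathbf2)_{-1/2}\}$. By Theorem 2, the attainable set is exactly
\begin{equation}
-\tfrac12\le q\le\tfrac12\;,\qquad-\tfrac18\le s_3\le1\;,\qquad-\tfrac13\le s_2\le1\;.
\end{equation}
Identifying one copy of each field through the $SU(2)$ intertwiner $i\tau_2$, with weights $\kappa+\widetilde\kappa=1$, yields the edge $s_3=s_2=1$, $q=(\kappa-\widetilde\kappa)/2$. The quark value $q=1/6$ occurs at $\kappa=2/3$. The $U(1)$ rotates the two fields oppositely and so does not preserve the identification. The reduced Lagrangian does have a $U(1)$ invariance, but under it $\psi$ carries the fractional charge $q$ from the start.

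The intrinsic fields need not be color triplets. Take $S=\{(\mathbf8,\mathbf2)_{\pm1/2},(\mathbf1,\mathbf2)_{\pm1/2}\}$, and let $p_8$ be the total weight of the octets. The ranges of $q$ and $s_2$ are as before, and $-\frac38p_8\le s_3\le\frac98p_8$. So $(q,s_3,s_2)=(\frac16,1,1)$ can be reached exactly when $p_8\ge8/9$. \emph{Fields with integer electric charge and zero triality can reproduce every gauge vertex of a quark doublet.} Color and electromagnetism are broken in the corresponding vacuum, so this is not a model of real quarks.

Next let the observed multiplet be a color octet, which has both $F$ and $D$ couplings. Here $(\mu,\omega_j)=1$ and $(\hat\mu,\omega_j)=3$ for $j=1,2$. If the intrinsic fields are triplets with weight $p$ and antitriplets with weight $1-p$, then
\begin{equation}
s^+=\tfrac13\left(1+\min\{p,1-p\}\right)\;,\qquad s^-=-\tfrac13s^+\;.
\end{equation}
Either irrep alone gives $[-\frac19,\frac13]$, but an equal mixture gives $[-\frac16,\frac12]$, because the $D$ couplings of the two can cancel. The range for several irreps is therefore not just the convex hull of their separate ranges.

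Finally, keep $\mu=(1,1)$ and take the $\mathbf{15}$ with $\lambda=(2,1)$. No line of (\ref{upper end}) applies. We have
\begin{equation}
V_\lambda\otimes V_\mu^*=V_{(1,0)}\oplus V_{(0,2)}\oplus V_{(4,0)}\oplus V_{(1,3)}\oplus V_{(3,2)}\oplus2V_{(2,1)}\;.
\end{equation}
Let $(z_1,z_2)$ denote joint eigenvalues of $H_{\omega_1}$ and $H_{\omega_2}$. The first five components have the form $V_{\lambda-w\mu}$ and multiplicity one, so (\ref{extremal}) gives, in the same order,
\begin{equation}\label{five}
\left(\tfrac{11}3,\tfrac{10}3\right),\quad\left(\tfrac{11}3,\tfrac43\right),\quad\left(\tfrac23,-\tfrac53\right),\quad\left(-\tfrac43,\tfrac43\right),\quad\left(-\tfrac43,-\tfrac53\right)\;.
\end{equation}
On the doubled component, $H_{\omega_1}+H_{\omega_2}=K_\mu=3$ by (\ref{casimir}). The two operators therefore commute.

To find $z_1$ there, use (\ref{subspace}). The multiplicity space of $V_\lambda$ in $V_\lambda\otimes V_{\omega_1}^*\otimes V_{\omega_2}^*$ is the space of invariant operators on $V_\lambda\otimes V_{\omega_1}^*$, with the trace inner product. It is spanned by three projectors, of ranks $8$, $10$ and $27$, on which $K_{\omega_1}$ takes the values $\frac{11}3$, $\frac23$ and $-\frac43$. The singlet in $V_{\omega_1}^*\otimes V_{\omega_2}^*$ corresponds to the identity operator, and $H_{\omega_1}$ is the compression to its orthogonal complement. Its eigenvalues thus solve
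\begin{equation}
\frac8{z-\frac{11}3}+\frac{10}{z-\frac23}+\frac{27}{z+\frac43}=0\;,\qquad\mbox{that is,}\qquad z_\pm=\frac{9\pm\sqrt{73}}6\;.
\end{equation}

By (\ref{support}), the possible values of $((\zeta_\Gamma,\omega_1),(\zeta_\Gamma,\omega_2))$ form the convex hull of the five points (\ref{five}) and the two points $(z_\mp,z_\pm)$. With $c=(\sqrt{73}-1)/6$, all seven satisfy
\begin{equation}
z_1+z_2-c\,(z_1-z_2)\le7-\tfrac13c\;.
\end{equation}
Equality holds at $(\frac{11}3,\frac{10}3)$ and at $(z_-,z_+)$, which lie on opposite sides of the diagonal. The coupling $s\rho_\mu$ corresponds to $z_1=z_2=3s$. Therefore
\begin{equation}
s^+=\frac{127-\sqrt{73}}{108}\;.
\end{equation}
This lies strictly below the upper bound $10/9$ from (\ref{sandwich}). So the hypotheses in (\ref{upper end}) cannot simply be dropped, and \emph{no formula built from the weights by rational operations and minima gives $s^+$ in every case}.

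\section{Conclusions}

We have characterized the coupling strengths that related or mixed matter fields can have in a gauge theory with a compact direct product group. A single probability distribution over the intrinsic irreps fixes the abelian charges and confines each non-abelian scale factor to an interval. The lower end of the interval is given by (\ref{lower end}) without restriction. The upper end is given by (\ref{upper end}) in three ranges. Outside them we have only the bounds (\ref{sandwich}) and a finite eigenvalue problem, whose answer can be irrational.

The mechanism proposed in \cite{LAC} is thus much more flexible than its original example indicates. It can reduce, amplify or reverse a non-abelian coupling, and it can imitate a multiplet of different triality. It acts, however, only on couplings to broken generators. The results concern tree-level vertices; radiative corrections and the selection of a vacuum in (\ref{higgs}) have not been addressed.

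\end{document}
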